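\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hea}{\mathcal{H}_{\mathrm{ea}}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tF}{\mathsf{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title[A series criterion for eventually always hitting]{A series criterion
for eventually always hitting and the growth of maxima, for arbitrary nested targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(B_n)$ be nested targets in an ergodic system, and let $p_n$ be the
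probability that $n$ consecutive iterates all miss $B_n$. Under a weak mixing
condition we prove that almost every orbit is eventually always hitting if and
only if $p_n\to0$ and $\sum n^{-1}p_n\log(1/p_n)<\infty$. No regularity of the
sequence and no bound on short returns is assumed. For strongly mixing
processes we find the optimal mixing rate for this criterion. The criterion
holds at every centre for piecewise expanding maps, and it extends to Young
towers with polynomial tails. At typical centres it becomes the
Robbins--Siegmund test, also for H\'enon and intermittent maps. For expanding
circle maps we determine all centres at which that test is valid.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Set up}
Throughout, $f$ is an ergodic measure preserving transformation of a
probability space $(\XX,\mu)$. A sequence of measurable sets is
\emph{admissible} if $B_1\supset B_2\supset\cdots$ and $0<\mu(B_n)\to0$. Write
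\[
 \tau_B(x)=\min\{k\ge0:f^kx\in B\},\qquad G_B(t)=\mu(\tau_B\ge t),
\]
and put $E_n=\{\tau_{B_n}\ge n\}$ and $p_n=\mu(E_n)$. The \emph{eventually
always hitting} set, a term due to Kelmer \cite{Kelmer}, is
\[
 \Hea=\XX\setminus\limsup_{n\to\infty}E_n .
\]
If $X_i=\phi\circ f^{i-1}$, $M_n=\max\{X_1,\dots,X_n\}$ and $B_n=\{\phi>u_n\}$,
then $p_n=\mu(M_n\le u_n)$ and $\Hea=\{M_n>u_n\text{ eventually}\}$. For an
admissible sequence $\mu(\Hea)$ is $0$ or $1$, see \cite[Lemma~1]{KKP} or
\cite[Corollary~2.2]{KKR}. The problem is to decide which.

\subsection{Earlier dichotomy results}
We say that a non-increasing sequence of positive numbers $(\lambda_n)$
\emph{passes the test} if
\begin{equation}\label{eq.test}
 n\lambda_n\to\infty\qquad\text{and}\qquad
 \sum_{n}\lambda_ne^{-n\lambda_n}<\infty .
\end{equation}
We say that it \emph{decides} $\Hea$ if $\mu(\Hea)=1$ when it passes, and
$\mu(\Hea)=0$ when it does not. The first condition in \eqref{eq.test} may be
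replaced by $\sum\lambda_n=\infty$. Indeed
$e^{-n\lambda_n}-e^{-(n+1)\lambda_{n+1}}\le\lambda_ne^{-n\lambda_n}$, so the
second condition makes $e^{-n\lambda_n}$ converge, and a positive limit forces
$\sum\lambda_n<\infty$.

For independent variables, $(\mu(B_n))$ always decides $\Hea$. This is the
Robbins--Siegmund criterion, which Klass \cite{Klass1,Klass2} established
without the regularity assumptions of Barndorff-Nielsen \cite{BN}.

For dynamical systems, Kleinbock, Konstantoulas and Richter
\cite[Theorem~1.1]{KKR} showed, under a long-term independence hypothesis, that
$\sum p_n^{1-\epsilon}/n<\infty$ gives full measure and $\sum p_n/n=\infty$
gives measure zero. The exact dichotomy is due to Holland, Kirsebom, Kunde and
Persson \cite{HKKP}, and theirs are the strongest results known to us. By
\cite[Theorem~2.1]{HKKP}, for piecewise expanding maps and almost every $\tx$,
the sequence $\mu(B(\tx,r_n))$ decides $\Hea$ provided that
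\begin{equation}\label{eq.old}
 \begin{gathered}
 n\mu(B(\tx,r_n))\text{ is non-decreasing},\qquad
 r_n=O(n^{-\sigma})\text{ for some }\sigma>\tfrac45,\\
 \limsup_{k\to\infty}r_{k^t}/r_{(k+1)^t}<\infty\quad\text{for all }t>0.
 \end{gathered}
\end{equation}
They also treat hyperbolic periodic centres, where an extremal index enters the
series. Without a spectral gap their two conditions do not meet
\cite[Theorem~3.4]{HKKP}. For non-uniformly hyperbolic systems they locate the
threshold $\log\log n/n$ from one side only \cite[Theorem~5.1]{HKKP}.

\subsection{Organisation of the paper and main results}
We measure a target by its typical hitting time
\[
 T(B)=\min\{t\ge1:G_B(t)\le e^{-1}\},
\]
and show that $(1/T(B_n))$ decides $\Hea$ in great generality.

Section~\ref{sec.pw} concerns piecewise expanding maps. We remove all of
\eqref{eq.old} and give a criterion at every centre. For circle maps we find
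exactly where the classical series is the right one. Section~\ref{sec.general}
contains the general theorem and the optimal mixing rate.
Section~\ref{sec.index} says when a constant extremal index can be used, which
answers \cite[Problem~4.6]{HKKP} for strongly mixing processes with that rate.
Section~\ref{sec.tower} gives the exact dichotomy for non-uniformly hyperbolic
systems. The proofs begin in Section~\ref{sec.prelim}. The letters $c$ and $C$
denote small and large positive constants which may change from line to line.

\section{A dichotomy for piecewise expanding maps at every centre}\label{sec.pw}

We call $f\colon[0,1]\to[0,1]$ \emph{piecewise expanding} if it belongs to
Rychlik's class \cite{Rychlik}. That is, $f$ is $C^1$ on each of finitely or
countably many disjoint open intervals of total length one,
$|f'|\ge\Lambda>1$, and $1/|f'|$, extended by zero, has bounded variation. An
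iterate of the Gau\ss{} map is an example.

In a metric space, we call $\tx$ a \emph{Robbins--Siegmund point} if, for every
non-increasing sequence $r_n\to0$, the balls $B_n=B(\tx,r_n)$ are admissible
and $(\mu(B_n))$ decides $\Hea$.

\begin{theorem}\label{thm.pw}
Let $f$ be piecewise expanding, and let $\mu$ be an ergodic absolutely
continuous invariant probability measure.
\begin{enumerate}
\item For every admissible sequence of intervals, $(1/T(B_n))$ decides $\Hea$.
Equivalently, $\mu(\Hea)=1$ if and only if $p_n\to0$ and
$\sum n^{-1}p_n\log(1/p_n)<\infty$.
\item $\mu$-almost every point is a Robbins--Siegmund point.
\end{enumerate}
\end{theorem}

Mixing is not assumed, and the null set in (2) does not depend on $(r_n)$.
Monotonicity is no restriction either. If $r_n>0$ and $\inf r_n=0$, then
replacing $r_n$ by $\min_{m\le n}r_m$ does not change $\Hea$.

One might hope that only periodic points have to be excluded in (2). This is
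false, and for smooth maps we can describe the exceptional set completely.

\begin{theorem}\label{thm.circle}
Let $f$ be a $C^2$ map of the circle with $|f'|>1$, and let $\mu$ be its
absolutely continuous invariant probability measure. Then $\tx$ is a
Robbins--Siegmund point if and only if there is $A>0$ such that
\begin{equation}\label{eq.dioph}
 \dist(f^m\tx,\tx)\ge\exp\bigl(-\exp(A|(f^m)'(\tx)|)\bigr)
 \qquad\text{for all }m\ge1 .
\end{equation}
The remaining points form a dense $G_\delta$ set of Hausdorff dimension zero.
\end{theorem}

\section{A general dichotomy and the optimal mixing rate}\label{sec.general}

Let $W_B[a,b)$ be the set of $x$ such that $f^jx\notin B$ for $a\le j<b$. Put
\[
 \cov(A,F)=\mu(A\cap F)-\mu(A)\mu(F),\quad
 \ell_n=\lceil n/\log^2n\rceil,\quad L_n=\log\log n .
\]
A set of integers is \emph{sparse} if it has at most $k$ elements in
$[2^k,2^{k+1})$ for each $k$. Our hypothesis is a quantitative condition in the
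spirit of O'Brien's asymptotic independence of maxima \cite{OBrien}.

\begin{enumerate}
\item[(M)] There is a non-increasing sequence $(\varepsilon_n)$ with
$\sum\varepsilon_nL_n/n<\infty$ such that, for all large $n$,
\[
 \Bigl|\cov\Bigl(W_{B_n}[0,s),\ \bigcup_{m\in I}W_{B_m}[s+\ell_m,t_m)\Bigr)\Bigr|
 \le\varepsilon_n
\]
whenever $s\le n$, $I\subset[n,\infty)$ is finite and sparse, and
$s+2\ell_m\le t_m\le2m$ for $m\in I$.
\end{enumerate}

\begin{theorem}\label{thm.main}
Let $(B_n)$ be admissible and satisfy \textup{(M)}.
\begin{enumerate}
\item If
\begin{equation}\label{eq.crit}
 p_n\to0\qquad\text{and}\qquad\sum_n\frac{p_n\log(1/p_n)}{n}<\infty,
\end{equation}
then $\mu(\Hea)=1$.
\item If \eqref{eq.crit} fails, then $\mu(\Hea)=0$.
\end{enumerate}
Moreover, \eqref{eq.crit} holds if and only if $(1/T(B_n))$ passes the test.
\end{theorem}

The series in \eqref{eq.crit} lies between the two series of \cite{KKR}. Their
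hypothesis, which has a relative error and no rate, is not comparable with (M).

For a stationary sequence $(X_i)$, the strong mixing coefficient $\alpha(n)$ is
the supremum of $|\cov(A,F)|$ over $A\in\sigma(X_i:i\le0)$ and
$F\in\sigma(X_i:i\ge n)$.

\begin{theorem}\label{thm.alpha}
Consider admissible sequences of the form $B_n=\{X_1>u_n\}$.
\begin{enumerate}
\item If
\begin{equation}\label{eq.rate}
 \sum_n\frac{\alpha(n)\log\log n}{n}<\infty,
\end{equation}
then all of them satisfy \textup{(M)}. Hence $M_n>u_n$ eventually, almost
surely, if and only if \eqref{eq.crit} holds.
\item Let $1\ge a(1)\ge a(2)\ge\cdots\to0$ and $\sum a(n)L_n/n=\infty$. There
are a stationary sequence with $\alpha(n)\le a(n)$ and admissible levels $u_n$
such that $M_n>u_n$ eventually, almost surely, although \eqref{eq.crit} fails.
\end{enumerate}
\end{theorem}

Thus \eqref{eq.rate} is the exact rate condition for the criterion
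\eqref{eq.crit}. We do not claim that it is also necessary for the version in
terms of $T(B_n)$.

The next result contains Theorems~3.2 and~3.4 of \cite{HKKP}. Its hypotheses
follow from their conditions (A1) and (A2). The spectral gap, the Gibbs
property, their condition (A3) and the monotonicity of $n\mu(B_n)$ are not
needed.

\begin{theorem}\label{thm.A12}
Let $f$ be an interval map and $(B_n)$ an admissible sequence of intervals.
Suppose that $|\cov(B_n,f^{-t}F)|\le Ce^{-ct}$ for all $n$, $t$ and measurable
$F$. Suppose also that, for some $\sigma>1/2$,
\[
 \mu(B_n)=O(n^{-\sigma}),\qquad
 \sum_{1\le j\le n^c}\mu(B_n\cap f^{-j}B_n)=O(n^{-1-c}).
\]
Then $(\mu(B_n))$ decides $\Hea$.
\end{theorem}

\section{Processes having an extremal index}\label{sec.index}

Let $\UU$ be a family of sets of positive measure, totally ordered by
inclusion. Let $\lambda$ be a positive function on $\UU$, non-decreasing under
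inclusion, such that $\lambda(B)\to0$ exactly when $\mu(B)\to0$. The main
example is $\lambda=\theta\mu$ with a constant $\theta$. For $k\ge1$ put
\[
 \epsilon_k=\sup\Bigl\{\Bigl|\frac1{\lambda(B)T(B)}-1\Bigr|:
 B\in\UU,\ 2^{-k-1}<\lambda(B)\le2^{-k}\Bigr\},
\]
with $\sup\emptyset=0$.

\begin{theorem}\label{thm.index}
Suppose that every admissible sequence in $\UU$ satisfies \textup{(M)}. Then
$(\lambda(B_n))$ decides $\Hea$ for all admissible sequences in $\UU$ if and
only if there is $C$ such that
\begin{equation}\label{eq.star}
 \#\{k:\epsilon_k>\epsilon\}\le e^{C/\epsilon}\qquad\text{for all }\epsilon\in(0,1).
\end{equation}
In particular, $\epsilon_k=O(1/\log k)$ is sufficient.
\end{theorem}

\begin{remark}
Take a process with continuous marginal which satisfies \eqref{eq.rate}, and
let $\lambda=\theta\mu$ on the sets $\{X_1>u\}$. Then \eqref{eq.star} is
necessary and sufficient for the dichotomy asked for in
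\cite[Problem~4.6]{HKKP}. So the convergence of $1/(\mu(B)T(B))$ to an extremal
index $\theta$ is not enough.

That problem also requires $M_n>u_n$ infinitely often when
$\sum\mu(B_n)=\infty$, and this too follows from \eqref{eq.star}. Let $q_k$ be
the probability of visiting $B_{2^{k+1}}$ at some time in
$[2^k,3\cdot2^{k-1})$. The function $1-G_B$ is concave by
Lemma~\ref{lem.convex} below, and $\mu(B_n)T(B_n)$ is bounded. Hence
$q_k\ge c\min\{1,2^k\mu(B_{2^{k+1}})\}$ and $\sum q_k=\infty$. The probability
of no such visit for any $k\ge k_0$ is at most
$\prod_{k\ge k_0}(1-q_k)+\sum_{k\ge k_0}\alpha(2^{k-1})$, which tends to zero
as $k_0\to\infty$.
\end{remark}

Extremal index zero is covered as well. Consider the Manneville--Pomeau map
\begin{equation}\label{eq.mp}
 f(x)=\begin{cases}x(1+2^\beta x^\beta),&0\le x<1/2,\\ 2x-1,&1/2\le x\le1,\end{cases}
 \qquad 0<\beta<1,
\end{equation}
with its invariant probability density $\rho$. At the neutral fixed point, a
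lower bound for $M_n$ with an unspecified constant is given in
\cite[Proposition~4.5]{HKKP}. The exact result is as follows.

\begin{proposition}\label{prop.mp}
For the map \eqref{eq.mp} and $B_n=[0,r_n)$ with $r_n\downarrow0$, the sequence
$\bigl(\frac12\rho(\frac12)\,r_n\bigr)$ decides $\Hea$.
\end{proposition}

\section{A dichotomy for non-uniformly hyperbolic systems}\label{sec.tower}

Let $\XX$ be a bounded metric space. Let $\omega=(\omega_i)_{i\in\mathbb Z}$ be
a stationary sequence in a countable alphabet, with law $\nu$, and let
$R=R(\omega_0)$ be an integrable positive integer. The tower
$\{(\omega,l):0\le l<R(\omega_0)\}$ carries the normalised product $P$ of $\nu$
and counting measure. The tower map $\tF$ raises $l$ by one, except on the top
level, where it sends $(\omega,l)$ to the shifted sequence at level $0$. It is
invertible and preserves $P$.

\begin{definition}
The system $(f,\XX,\mu)$ is \emph{modelled by a tower} if there are such a
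tower and a measurable map $\pi$ to $\XX$, with $\pi\tF=f\pi$ and $\pi_*P=\mu$,
for which the following hold.
\begin{enumerate}
\item[(T1)] The joint law of $(\omega_i)_{i\le0}$ and $(\omega_i)_{i\ge k}$ is
within $Ck^{-c}$, in total variation, of the product of its marginals.
\item[(T2)] $\int R^{1+c}\,d\nu<\infty$.
\item[(T3)] On a set of full measure,
$\dist(\pi(\omega,l),\pi(\omega',l))\le Ce^{-cN}$ whenever $\omega_i=\omega_i'$
for $|i|\le N$.
\end{enumerate}
\end{definition}

Young's towers \cite{Young98} with the moment (T2) are of this kind. The
itinerary of the quotient return map is exponentially mixing in the sense of
(T1). Property (T3) combines contraction along stable leaves with backward
contraction along unstable leaves. We do not assume aperiodicity.

Let $\partial_\delta B$ be the set of points within distance $\delta$ of both
$B$ and $\XX\setminus B$. A family $\UU$ has \emph{thin boundaries} if
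$\mu(\partial_\delta B)\le C\delta^c$ for all $B\in\UU$ and $\delta>0$. For
typical centres we use two further conditions.
\begin{enumerate}
\item[(F)] There is $a>0$ with $\mu(B(y,r))\le Cr^a$ for all $y$ and $r$.
\item[(L)] There is $b>0$ such that, for all small $\delta$, the map $f$ is
$\delta^{-b}$-Lipschitz on some set of measure at least $1-\delta$.
\end{enumerate}

\begin{theorem}\label{thm.tower}
Let $(f,\XX,\mu)$ be modelled by a tower.
\begin{enumerate}
\item Every admissible sequence with thin boundaries satisfies \textup{(M)}, so
Theorem~\ref{thm.main} applies to it.
\item Let $\XX\subset\mathbb R^d$, and assume \textup{(F)} and \textup{(L)}.
Suppose that, for almost every $\tx$, the balls centred at $\tx$ have thin
boundaries. Then almost every point is a Robbins--Siegmund point.
\item The assumption on boundaries in \textup{(2)} is automatic if $d\le2$, or
if $\mu$ has a density in $L^p$ for some $p>1$.
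\end{enumerate}
\end{theorem}

For singular measures in dimension three or more, we have not been able to
remove the assumption on boundaries.

\begin{corollary}\label{cor.examples}
Almost every point is a Robbins--Siegmund point for the maps \eqref{eq.mp}, and
for the quadratic and H\'enon maps with Benedicks--Carleson parameters, each
with its physical measure.
\end{corollary}

\section{Overview of the proofs and preliminary estimates}\label{sec.prelim}

By stationarity $G_B$ is convex. This makes it cheap to open a gap in time,
however strongly the visits to $B$ cluster, and mixing then shows that $G_B$ is
nearly exponential. Qualitative exponential laws under strong mixing are in
\cite{OBrien,AS,DJL}. What we need is an additive error of the same order as
the mixing coefficient.

Case (1) of Theorem~\ref{thm.main} then follows from the refined
Borel--Cantelli argument of \cite{BN}. In Case (2) we decompose according to
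the last failure, as in \cite{Galambos,HKKP}. Following an idea of Klass
\cite{Klass1}, we do so along a subsequence adapted to the targets, which we
construct by a greedy selection. Mixing is applied once per selected index, to
the union of all later events. This is what gives the sharp rate.

Let $\tau_B^+(x)=\min\{k\ge1:f^kx\in B\}$.

\begin{lemma}\label{lem.convex}
Write $G=G_B$. Then
\begin{equation}\label{eq.kac}
 G(t)-G(t+1)=\mu(B\cap\{\tau_B^+>t\}).
\end{equation}
Hence $G$ is convex, and for $t\ge1$ and $u\ge0$,
\begin{gather}
 G(t)-G(t+u)\le u/t,\label{eq.gap}\\
 t\mu(B)-t\mu(B\cap\{\tau_B^+<t\})\le\mu(\tau_B<t)\le t\mu(B).\label{eq.short}
\end{gather}
If $j\ge1$ and $2\ell\le t$, then
\begin{equation}\label{eq.mult}
 |G((j+1)t)-G(t)G(jt)|\le
 \bigl|\cov\bigl(W_B[0,t),W_B[t+\ell,(j+1)t)\bigr)\bigr|+\frac{3\ell}t .
\end{equation}
\end{lemma}

\begin{proof}
By invariance $G(t)=\mu(W_B[1,t+1))$, which gives the classical identity
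\eqref{eq.kac}. So the decrements of $G$ are non-increasing, and their sum is
at most one. This gives \eqref{eq.gap}, and summing \eqref{eq.kac} gives
\eqref{eq.short}.

The intersection of the two sets in \eqref{eq.mult} contains $W_B[0,(j+1)t)$,
and the excess has measure at most $G(t)-G(t+\ell)\le\ell/t$. The second set
has measure $G(jt-\ell)$, which is within $2\ell/t$ of $G(jt)$.
\end{proof}

Until the end of Section~\ref{sec.case2} we assume (M). Write $G_n=G_{B_n}$ and
$T_n=T(B_n)$, and set
\[
 h_n=\max\Bigl\{T_n,\Bigl\lceil\frac n{3L_n}\Bigr\rceil\Bigr\},\qquad
 \xi_n=\frac n{h_n},\qquad \eta_n=\varepsilon_n+\frac{L_n}{\log^2n}.
\]
For large $n$ we have $h_n\ge2\ell_n$ and $\xi_n\le3L_n$. The sequence $\eta_n$
eventually decreases to zero, and
\begin{equation}\label{eq.eta}
 \sum_n\eta_nL_n/n<\infty,\qquad\text{whence}\qquad\sum_n\eta_n/h_n<\infty .
\end{equation}
If $h_n\ne T_n$ and $n$ is large, then $\xi_n\ge2L_n$, so that
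\begin{equation}\label{eq.big}
 e^{-n/T_n}\le e^{-\xi_n}\le\eta_n .
\end{equation}

\begin{lemma}\label{lem.exp}
Let $n$ be large and $T_n\le n$. Then
\begin{equation}\label{eq.upper}
 G_n(t)\le e^{1-t/h_n}+C\eta_n\qquad(0\le t\le n).
\end{equation}
If $h_n=T_n$, then also
\begin{equation}\label{eq.lower}
 p_n\ge e^{-\xi_n}/6-C\eta_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_n$ and $G=G_n$. By \eqref{eq.mult} and (M) with $I=\{n\}$, we have
$|G((j+1)h)-G(h)G(jh)|\le C\eta_n$ for $1\le j\le\xi_n$. Since
$G(h)\le e^{-1}$, the errors add up geometrically:
\[
 |G(jh)-G(h)^j|\le C\eta_n\qquad(0\le j\le\xi_n+1).
\]
The choice $j=\lfloor t/h\rfloor$ gives \eqref{eq.upper}.

If $h=T_n$, then convexity gives $G(h)\ge G(h-1)-1/h>e^{-1}-1/h$. For
$j=\lfloor\xi_n\rfloor+1\le3L_n+1$ we get
$G(h)^j\ge e^{-j}(1-e/h)^j\ge e^{-j}/2$. Since $p_n\ge G(jh)$, this proves
\eqref{eq.lower}.
\end{proof}

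\begin{lemma}\label{lem.series}
We have $p_n\to0$ if and only if $n/T_n\to\infty$. In that case
$\xi_n\to\infty$, and the series
\[
 \sum\frac{p_n\log(1/p_n)}n,\qquad\sum\frac{e^{-n/T_n}}{T_n},\qquad
 \sum\frac{e^{-\xi_n}}{h_n}
\]
converge or diverge together.
\end{lemma}

\begin{proof}
Either condition implies $T_n\le n$ for large $n$. Consider the three numbers
$p_n$, $e^{-n/T_n}$ and $e^{-\xi_n}$. By Lemma~\ref{lem.exp} and
\eqref{eq.big}, any two of them, say $x_n$ and $y_n$, satisfy
$x_n\le C(y_n+\eta_n)$. This proves the claims about limits.

The function $g(x)=x\log(1/x)$ is increasing and subadditive near zero, so
$g(x_n)\le C(g(y_n)+g(\eta_n))$. The three series are $\sum g(\cdot)/n$
evaluated at the three numbers. Finally $\eta_n\ge\log^{-2}n$ gives
$g(\eta_n)\le2\eta_nL_n$, and \eqref{eq.eta} applies.
\end{proof}

Lemma~\ref{lem.series} proves the last assertion of Theorem~\ref{thm.main}.

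\section{Proof of Theorem~\ref{thm.main}, Case (1)}

Since the targets are nested, $E_n\setminus E_{n+1}\subset\{\tau_{B_n}=n\}$.
Convexity and \eqref{eq.upper} give
\[
 \mu(E_n\setminus E_{n+1})\le G_n(n)-G_n(n+1)\le\frac{G_n(n-h_n)}{h_n}
 \le C\,\frac{e^{-\xi_n}+\eta_n}{h_n}.
\]
This is summable by Lemma~\ref{lem.series} and \eqref{eq.eta}. For $N<N'$,
\[
 \mu\Bigl(\bigcup_{n=N}^{N'}E_n\Bigr)\le p_{N'}+\sum_{n\ge N}\mu(E_n\setminus E_{n+1}).
\]
Letting $N'\to\infty$ and then $N\to\infty$, we obtain $\mu(\limsup E_n)=0$.
\qed

\section{Proof of Theorem~\ref{thm.main}, Case (2)}\label{sec.case2}

By the zero--one law it suffices to show that $\mu(\limsup E_n)>0$. This is
clear if $p_n\not\to0$. So by Lemma~\ref{lem.series} we may assume that
$\xi_n\to\infty$ and $\sum e^{-\xi_n}/h_n=\infty$.

Let $\mathcal N$ be the set of large $n$ with $h_n=T_n$. By \eqref{eq.big} and
\eqref{eq.eta}, the series still diverges over $\mathcal N$. Put
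$v_n=\lfloor\xi_n\rfloor$, which we may take to be at least $2$. Let
$\Delta=1/300$, and fix $K\ge1$ so large that
\begin{equation}\label{eq.K}
 \sum_{d\in\mathbb Z}\sum_{k\ge0}e^{-K(1+|d|)/2-kK/8}\le\Delta .
\end{equation}

Say that two indices $i<j$ \emph{conflict} if
\[
 j\le2i\qquad\text{and}\qquad j-i<K(1+|v_i-v_j|)h_j .
\]
Since $v_n\to\infty$, we can list $\mathcal N$ so that $v_n$ is non-decreasing.
Go through the list, and select each index which conflicts with no index
selected before it. Let $J$ be the set of selected indices.

\begin{lemma}\label{lem.J}
We have $\sum_{j\in J}e^{-\xi_j}=\infty$ and $\sum_{j\in J}\eta_j<\infty$. If
$i<j$ belong to $J$, then $j-i\ge h_j$. For large $N$, the set
$J\cap[N,\infty)$ is sparse.
\end{lemma}

\begin{proof}
Each $n\in\mathcal N\setminus J$ conflicts with some $m\in J$ such that
$v_m\le v_n$. Fix $m\in J$ and $d\ge0$, and consider those $n$ which conflict
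with $m$ and have $v_n=v_m+d$. They lie in $[m/2,2m]$, so
$\max\{h_m,h_n\}\le2m/v_m$. Hence there are at most $4K(1+d)m/v_m$ of them.
Each satisfies
\[
 \frac{e^{-\xi_n}}{h_n}\le\frac{2(v_m+d+1)}m\,e^{-v_m-d}.
\]
Their total contribution to the series is therefore at most
$8K(1+d)(2+d)e^{-v_m-d}$. Summing over $d$ and $m$, we get
\[
 \infty=\sum_{n\in\mathcal N}\frac{e^{-\xi_n}}{h_n}\le CK\sum_{m\in J}e^{-\xi_m}.
\]

If $i<j$ belong to $J$, then either $j-i>j/2\ge h_j$ or $j-i\ge Kh_j$. Since
$h_j\ge j/(3L_j)$, the set $J$ has $O(\log k)$ elements in $[2^k,2^{k+1})$.
This gives sparseness. It also gives $\sum_{j\in J}\eta_j<\infty$, by
\eqref{eq.eta} and the monotonicity of $\eta_n$.
\end{proof}

For each large $N$, choose a finite set $I\subset J\cap[N,\infty)$ with
\[
 \Delta\le\sum_{j\in I}e^{-\xi_j}\le2\Delta .
\]

\begin{lemma}\label{lem.kernel}
If $N$ is large, then $\sum_{j\in I,\,j>i}e^{-(j-i)/h_j}\le8\Delta$ for every
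$i\in I$.
\end{lemma}

\begin{proof}
We split the sum into three ranges.

First let $j\le2i$. Fix $v$, and let $j_0<j_1<\cdots$ be the indices in this
range with $v_j=v$. They satisfy $i/(v+1)\le h_j\le2i/v$. They do not conflict
with one another, so $j_k-j_{k-1}\ge Ki/(v+1)$, and thus
$(j_k-i)/h_{j_k}\ge kK/4$. They do not conflict with $i$, so also
$(j_k-i)/h_{j_k}\ge K(1+|v-v_i|)$. We average the two bounds and use
\eqref{eq.K}. This range contributes at most $\Delta$.

Next let $2i<j\le\xi_ji$. Here $e^{-(j-i)/h_j}\le e^{-v_j/2}$. The indices with
$v_j=v$ lie in $(2i,(v+1)i]$, and by Lemma~\ref{lem.J} they are at least
$2i/(v+1)$ apart. So there are at most $(v+1)^2$ of them. The contribution is
at most the sum of $(v+1)^2e^{-v/2}$ over $v\ge\min_{n\ge N}v_n$, which is less
than $\Delta$ for large $N$.

Finally, if $j>\xi_ji$, then $i<h_j$ and $e^{-(j-i)/h_j}\le e^{1-\xi_j}$. This
range contributes at most $2e\Delta$.
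\end{proof}

For $i\in I$ define
\[
 F_i=\bigcup_{j\in I,\,j>i}W_{B_j}[i+\ell_j,j).
\]
This set contains every $E_j$ with $j\in I$ and $j>i$. Hence the sets
$E_i\setminus F_i$ are pairwise disjoint. By \eqref{eq.upper}, the bound
$\ell_j\le h_j$ and the last two lemmas,
\[
 \mu(F_i)\le8e^2\Delta+C\sum_{j\in J,\,j\ge N}\eta_j\le\tfrac12
\]
for large $N$. Since $j-i\ge h_j\ge2\ell_j$, condition (M) applies with
$n=s=i$. It gives $\mu(E_i\setminus F_i)\ge p_i/2-\varepsilon_i$. With
\eqref{eq.lower}, we conclude that
\[
 \mu\Bigl(\bigcup_{n\ge N}E_n\Bigr)\ge\sum_{i\in I}\Bigl(\frac{p_i}2-\varepsilon_i\Bigr)
 \ge\frac\Delta{12}-C\sum_{j\in J,\,j\ge N}\eta_j .
\]
Letting $N\to\infty$ gives $\mu(\limsup E_n)\ge\Delta/12$. \qed

\section{Proofs of Theorems~\ref{thm.alpha}, \ref{thm.A12} and \ref{thm.index}}

\subsection{Proof of Theorem~\ref{thm.alpha}}
For (1), the shift is ergodic, and we take
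$\varepsilon_n=\alpha(\lfloor\sqrt n\rfloor)$. Grouping the terms by the value
of $\lfloor\sqrt n\rfloor$ shows that \eqref{eq.rate} implies
$\sum\varepsilon_nL_n/n<\infty$.

For (2), put $b_k=(a(2^k)-a(2^{k+1}))/4$ for $k\ge0$. Independently for all
$i\in\mathbb Z$ and $k\ge0$, mark the interval $[i,i+2^k)$ with probability
$2^{-k}b_k$. Let $(U_i)$ be uniform on $[0,1]$, independent of each other and
of the marks. Set $X_i=0$ if $i$ lies in a marked interval, and $X_i=U_i$
otherwise. The first alternative has probability at most $1/4$.

The probability that a marked interval contains both $0$ and $n$ is at most
$\sum_{2^k>n}b_k\le a(n)/4$. Outside this event, $(X_i)_{i\ge n}$ is unchanged
if we delete all marks starting at times $\le0$. The modified sequence is
independent of $(X_i)_{i\le0}$. Hence $\alpha(n)\le a(n)/2$.

By ergodicity $M_n\to1$ almost surely. Choose $n_2<n_3<\cdots$ with
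$\mu(M_{n_k}\le1-1/k)\le2^{-k}$. Let $u_n=1-1/k$ for $n_k\le n<n_{k+1}$, and
$u_n=1/2$ for $n<n_2$. Then $M_n>u_n$ eventually, almost surely, and
$p_n\to0$.

On the other hand, the expected number of marked intervals containing $[1,n]$
is at least $\frac12\sum_{2^k\ge2n}b_k\ge a(4n)/8$. By independence,
$p_n\ge a(4n)/16$. If \eqref{eq.crit} held, then
$\sum a(n)\log(1/a(n))/n$ would converge. By monotonicity this forces
$a(n)=O(1/\log n)$, so $\log(1/a(n))\ge L_n-C$. Then $\sum a(n)L_n/n<\infty$, a
contradiction. \qed

\subsection{Proof of Theorem~\ref{thm.A12}}
We use a recursion of the kind found in \cite{HSV}. Let $B=B_n$ and
$t=\lceil\log^2n\rceil$. For a measurable set $F$ put
$H(s)=\mu(W_B[0,s)\cap f^{-s-t}F)$, and let
\[
 V=W_B[1,s+1)\cap f^{-s-1-t}F,\qquad V'=W_B[t,s+1)\cap f^{-s-1-t}F .
\]
Then $\mu(V)=H(s)$ and $H(s+1)=H(s)-\mu(B\cap V)$. The set $V'$ is a preimage
under $f^t$, it contains $V$, and $V'\setminus V\subset\{\tau_B^+<t\}$.
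Therefore
\begin{align*}
 |H(s+1)-(1-\mu(B))H(s)|&\le Ce^{-ct}+\mu(B\cap\{\tau_B^+<t\})+t\mu(B)^2\\
 &\le Cn^{-1-c}.
\end{align*}
So $H(s)=(1-\mu(B))^s\mu(F)+O(n^{-c})$ for $s\le n$, uniformly in $F$.

Comparing with the case $F=\XX$ proves (M) with $\varepsilon_n=Cn^{-c}$. We
also get $p_n=e^{-n\mu(B_n)}+O(n^{-c})$. As in Lemma~\ref{lem.series}, it
follows that \eqref{eq.crit} holds exactly when $(\mu(B_n))$ passes the test.
\qed

\subsection{Proof of Theorem~\ref{thm.index}}
Write $\lambda'=1/T$. By Theorem~\ref{thm.main}, we must show that
\eqref{eq.star} holds exactly when $\lambda$ and $\lambda'$ pass the test along
the same admissible sequences.

Assume \eqref{eq.star}. Then $\epsilon_k\to0$, and
$\sum_ke^{-A/(4\epsilon_k)}<\infty$ if $A$ is large. In particular
$\lambda'(B_n)/\lambda(B_n)\to1$, so only the two series need to be compared.
Fix a large $k$, and consider those $n$ with
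$2^{-k-1}<\lambda(B_n)\le2^{-k}$. If $n\lambda(B_n)\le A/\epsilon_k$, the
$n$-th terms of the two series differ by a factor of at most $2e^A$. Otherwise
$n>A2^k/\epsilon_k$, and both terms are at most $2^{1-k}\exp(-n2^{-k}/4)$. The
terms of this second kind add up to $O(e^{-A/(4\epsilon_k)})$, which is
summable in $k$.

Now assume that \eqref{eq.star} fails. For each $i$ we can find
$\delta_i\in(0,1/2]$ and a finite group of $N_i\ge e^{i/\delta_i}$ sets in
$\UU$, as small as we please, on which $|\lambda'/\lambda-1|>\delta_i$. By
keeping a sixth of a larger group, we can arrange that $\lambda'-\lambda$ has
one sign on the group, and that $\lambda$ drops by a factor of at least $4$
from each set to the next. After passing to a subsequence, the sign is the same
for all groups.

Put $\zeta_i=\log N_i$ if $\lambda'>\lambda$, and
$\zeta_i=(1+\delta_i)\log N_i$ if $\lambda'<\lambda$. For $B$ in the $i$-th
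group let $n(B)=\lceil\zeta_i/\lambda(B)\rceil$. We take each group so much
smaller than the previous one that $n(B^+)\ge2n(B)$ throughout, where $B^+$ is
the set following $B$. Define $B_n=B$ for $n(B)\le n<n(B^+)$, and use the first
set for the initial indices.

Let $\lambda''$ be either of the two functions. The part of its series with
$B_n=B$ is geometric. Apart from the first set, it lies between $x(1-x)$ and
$2x$, where $x=e^{-n(B)\lambda''(B)}$. So $\lambda''$ passes the test if and
only if $\sum_Be^{-n(B)\lambda''(B)}<\infty$. The $i$-th group contributes at
most $N_i^{-\delta_i}\le e^{-i}$ to this sum for the larger function, and at
least $e^{-1}$ for the smaller one. Thus exactly one of them passes. \qed

\section{Verification of Condition (M) for towers}\label{sec.verify}

Assume that the system is modelled by a tower. By \eqref{eq.gap}, the event of
missing a target during a long time interval is almost invariant under short
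time shifts. So it is enough to couple orbits up to a shift, and no renewal
theory is needed.

\begin{lemma}\label{lem.couple}
There is a function $\delta(j)=Ce^{-j^c}$ with the following property. For each
$\ell\ge1$ one can construct random points $z,z'$ of law $P$, random points
$(y_j)_{j\le0}$ in $\XX$ which are jointly independent of $z'$, and a random
integer $D$. With probability at least $1-C\ell^{-c}$ they satisfy
$|D|\le\ell$ and
\[
 \dist(\pi\tF^jz,y_j)\le\delta(\ell)\quad(j\le0),\qquad
 \dist(\pi\tF^jz,\pi\tF^{j+D}z')\le\delta(j)\quad(j\ge\ell).
\]
\end{lemma}

\begin{proof}
Let $z=(\omega,l)$. Under $P$, the law of $\omega$ has density
$R(\omega_0)/\int R\,d\nu$ with respect to $\nu$. By (T2) and H\"older's
inequality, $P(R(\omega_i)>t)\le Ct^{-c}$ uniformly in $i$. Let
$S_m=\sum_{i<m}R(\omega_i)-l$, the sum starting at $i=0$. This is the time of
the $m$-th return to level zero. For a large fixed $\kappa$ we get
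$P(S_m>m^\kappa)\le Cm^{-2}$. We may assume that $\ell$ is large, and we put
$k=\lfloor\ell^{1/\kappa}/4\rfloor$.

Let $U=(l,(\omega_i)_{i\le k})$ and $V=(\omega_i)_{i\ge2k}$. The conditional
law of $V$ given $U$ is the same under $P$ as under $\nu$. By (T1) and
H\"older's inequality, its $P$-mean total variation distance from a fixed law
is $O(k^{-c})$. So the law of $(U,V)$ is within $Ck^{-c}$ of the product of its
marginals. Berbee's coupling lemma \cite{Berbee} then provides a copy $V'$ of
$V$, independent of $U$, which equals $V$ with probability at least
$1-Ck^{-c}$.

Using fresh independent randomness, complete $V'$ to a point $z'$ of law $P$,
and complete $U$ to a point $\hat z$ of law $P$. These two points are
independent. Put $y_j=\pi\tF^j\hat z$. For $j\le0$, the points $\tF^jz$ and
$\tF^j\hat z$ have the same level and the same symbols at positions
$|i|\le k$. By (T3), their images are within distance $Ce^{-ck}$.

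Let $S_m'$ be the return times of $z'$, and put $D=S'_{2k}-S_{2k}$. With
probability $1-O(k^{-c})$ we have $V=V'$ and $S_m,S_m'\le m^\kappa$ for all
$m\ge k$. Then $S_{2k},S'_{2k}\in(0,\ell]$, so $|D|\le\ell$. Let $j\ge\ell$,
and define $m\ge2k$ by $S_m\le j<S_{m+1}$. The points $\tF^jz$ and
$\tF^{j+D}z'$ have the same level and the same symbols at positions
$|i|\le m-2k$. Since $m-2k\ge j^{1/\kappa}/2-1$, property (T3) finishes the
proof.
\end{proof}

\begin{lemma}\label{lem.decouple}
Let $\UU$ have thin boundaries. Let $A=W_B[0,s)$, and let
$F=\bigcup_mW_{B^{(m)}}[a_m,b_m)$ be a finite union, with all targets in $\UU$.
If $\ell\ge1$, $a_m\ge s+\ell$ and $b_m\ge a_m+4\ell$, then
\[
 |\cov(A,F)|\le C\Bigl(\ell^{-c}+se^{-\ell^c}
 +\sum_m\Bigl(e^{-(a_m-s)^c}+\frac\ell{b_m-a_m}\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
In Lemma~\ref{lem.couple} put $x=\pi\tF^{-s}z$ and $x'=\pi\tF^{-s}z'$. Both
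have law $\mu$. Let $A'$ be the event that $y_{j-s}\notin B$ for $0\le j<s$. It
is independent of $x'$. When the coupling succeeds, $A'$ agrees with
$\{x\in A\}$ unless $f^jx\in\partial_{\delta(\ell)}B$ for some $j<s$. The
latter has probability at most $Cse^{-\ell^c}$.

In the same way, $x\in W_{B^{(m)}}[a_m,b_m)$ agrees with
$x'\in W_{B^{(m)}}[a_m+D,b_m+D)$ when the coupling succeeds, up to an event of
probability
\[
 \sum_{j\ge a_m}\mu(\partial_{\delta(j-s)}B^{(m)})\le Ce^{-(a_m-s)^c}.
\]
The shifted and the unshifted time intervals both contain
$[a_m+\ell,b_m-\ell)$, and both lie in $[a_m-\ell,b_m+\ell)$. By
\eqref{eq.gap}, removing the shift costs at most $8\ell/(b_m-a_m)$. So, within
the stated error, $\{x\in A\}$ and $\{x\in F\}$ coincide with the independent
events $A'$ and $\{x'\in F\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tower}(1)]
Apply Lemma~\ref{lem.decouple} with $\ell=\lfloor\sqrt n\rfloor$,
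$a_m=s+\ell_m$ and $b_m=t_m$. Since $I\subset[n,\infty)$ is sparse, the sum
over $m$ is at most $C\sqrt n\sum_{m\in I}\log^2m/m=O(n^{-1/3})$. So (M) holds
with $\varepsilon_n=Cn^{-c}$.
\end{proof}

The next lemma computes $T(B)$ from the dynamics on a shorter time scale.

\begin{lemma}\label{lem.scale}
Let $\UU$ have thin boundaries. There are $c$ and $C$ such that, for $B\in\UU$
and $t^{-c}\le q\le c$,
\begin{align*}
 \mu(\tau_B<t)\le q\quad&\Longrightarrow\quad T(B)\ge(1-Cq)\,t/q,\\
 \mu(\tau_B<t)\ge q\quad&\Longrightarrow\quad T(B)\le(1+Cq)\,t/q.
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{eq.mult} and Lemma~\ref{lem.decouple} with
$\ell=\lfloor\sqrt t\rfloor$. If $c$ is small enough, then
\[
 |G_B((j+1)t)-G_B(t)G_B(jt)|\le Ct^{-2c}\le Cq^2\qquad(j\ge1).
\]
If $G_B(t)\ge1-q$, iteration gives $G_B(jt)\ge(1-q)^j-Cq\ge e^{-jq}-C'q$. If
$G_B(t)\le1-q$, it gives $G_B(jt)\le e^{-jq}+Cq$. Now compare with $e^{-1}$.
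\end{proof}

\section{Typical centres}\label{sec.typical}

We prove parts (2) and (3) of Theorem~\ref{thm.tower}. Two devices are taken
from Collet \cite{Collet}: iterating a very short return to obtain a longer
one, and localising with a maximal inequality. Let $Z(r;i,j)$ be the set of $y$
such that $|f^my-y|<r$ for some $i\le m\le j$.

\begin{lemma}\label{lem.recur}
For each fixed $A\ge1$ we have $\mu(Z(2^{1-K};1,K^A))=O(K^{-c})$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem.couple}, with $x=\pi z$ and $x'=\pi z'$. Suppose that the
coupling succeeds and $x\in Z(r;\ell,2\ell)$. Then
$f^mx'\in B(y_0,r+2\delta(\ell))$ for some $0\le m\le3\ell$. Independence and
(F) give
\begin{equation}\label{eq.window}
 \mu(Z(r;\ell,2\ell))\le C(\ell^{-c}+\ell r^a).
\end{equation}
Let $r=2^{1-K}$ and $N=\lceil\sqrt K\rceil$. Summing \eqref{eq.window} over
dyadic intervals gives $\mu(Z(r;N,K^A))=O(K^{-c})$.

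For the shorter returns, use (L) with $\delta=N^{-2}$. Outside a set of measure
$3/N$, the points $y,fy,\dots,f^{2N}y$ all lie in a set on which $f$ is
$N^{2b}$-Lipschitz. Suppose that such a point satisfies $|f^my-y|<r$ with
$m\le N$. Choose a multiple $m'\in[N,2N]$ of $m$. The triangle inequality gives
$|f^{m'}y-y|\le2N\cdot N^{4bN}r<\sqrt r$ for large $K$. So
$y\in Z(\sqrt r;N,2N)$, and \eqref{eq.window} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tower}(2)]
Let $K$ be a large power of two, and let $\ell=K^A$. We fix the integer $A$ so
large that $\delta(\ell)\le2^{-2K-1}$, and that the coupling fails with
probability at most $K^{-2}$. For $K\le k<2K$, let $Y_k$ be the set of $y$ such
that
\[
 |f^my-y|<2^{1-k}\quad\text{for some}\quad
 \ell\le m\le\frac{k^{-2}}{\mu(B(y,4\cdot2^{-k}))}.
\]
With $x$ and $x'$ as above, put $B'=B(y_0,3\cdot2^{-k})$. Suppose that the
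coupling succeeds and $x\in Y_k$. Then $B'\subset B(x,4\cdot2^{-k})$, and
$f^mx'\in B'$ for some $0\le m\le\ell+k^{-2}/\mu(B')$. Conditionally on $y_0$,
the last event has probability at most $(\ell+1)\mu(B')+k^{-2}$. By (F) we get
$\mu(Y_k)\le CK^{-2}$. Together with Lemma~\ref{lem.recur}, this shows that
\[
 Z_K=Z(2^{1-K};1,\ell)\cup\bigcup_{K\le k<2K}Y_k
\]
has measure $O(K^{-2\gamma})$ for some $\gamma\in(0,1)$.

The centred maximal operator of any finite Borel measure on $\mathbb R^d$ is of
weak type $(1,1)$, see \cite[Theorem~2.19]{Mattila}. By the Borel--Cantelli
lemma, for almost every $\tx$ and all large powers of two $K$,
\begin{equation}\label{eq.local}
 \mu(Z_K\cap B(\tx,r))\le K^{-\gamma}\mu(B(\tx,r))\qquad\text{for all }r>0 .
\end{equation}

We also need a weak doubling property, as in \cite{BS}. Splitting
$\mathbb R^d$ into cubes of diameter $r/3$ shows that
$\int\mu(B(y,5r))/\mu(B(y,r/2))\,d\mu(y)\le C$. So for almost every $\tx$ and
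all large $k$,
\begin{equation}\label{eq.double}
 \mu(B(\tx,5\cdot2^{-k}))\le k^2\mu(B(\tx,2^{-k-1})).
\end{equation}

Fix $\tx$ in the support of $\mu$ with these two properties and with thin
boundaries. Let $B=B(\tx,r)$, where $2^{-k-1}<r\le2^{-k}$ and $K\le k<2K$. Put
$t=\lfloor k^{-4}/\mu(B)\rfloor$. By (F), $t$ is exponentially large in $k$.
For $y\in B$, \eqref{eq.double} gives $t\le k^{-2}/\mu(B(y,4\cdot2^{-k}))$.
Hence $B\cap\{\tau_B^+<t\}\subset Z_K$. By \eqref{eq.local} and
\eqref{eq.short},
\[
 \mu(\tau_B<t)=t\mu(B)(1+O(k^{-\gamma}))\asymp k^{-4}.
\]
Lemma~\ref{lem.scale} now gives $\mu(B)T(B)=1+O(k^{-\gamma})$. Iterating
\eqref{eq.double} shows that $\log(1/\mu(B))=O(k\log k)$. Therefore
$\epsilon_j=O(j^{-\gamma/2})$ for $\lambda=\mu$, and Theorem~\ref{thm.index}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tower}(3)]
The set $\partial_\delta B(x,r)$ lies in the annulus
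$\{y:||y-x|-r|\le\delta\}$. For $d=1$ we use (F), and for an $L^p$ density we
use H\"older's inequality.

Let $d=2$. Only bounded radii matter. Consider two such annuli whose centres
are at least $\sqrt\delta$ apart. Subtracting their equations shows that their
intersection lies in a strip of width $O(\sqrt\delta)$. Inside one annulus,
this strip is covered by two discs of radius $O(\delta^{1/4})$. So the
intersection has measure $O(\delta^{a/4})$.

Call $x$ bad if one of its annuli has measure greater than $\delta^{a/10}$. Let
$N=\lceil2\delta^{-a/10}\rceil$. If there were $N$ bad points at mutual
distance at least $\sqrt\delta$, inclusion--exclusion would give
$1\ge2-CN^2\delta^{a/4}$. This is false for small $\delta$. So the bad points
are covered by $N$ discs of radius $\sqrt\delta$, of total measure
$O(\delta^{2a/5})$. The Borel--Cantelli lemma along $\delta=2^{-k}$ finishes
the proof.
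\end{proof}

\section{Application to selected dynamical systems}

\subsection{Proof of Theorem~\ref{thm.pw}}
Let $\mathscr P_m$ be the partition into branches of $f^m$, and let
$\mathscr L$ be the transfer operator for Lebesgue measure. We use the
following results of Rychlik \cite{Rychlik}, see also \cite{AN}.
\begin{itemize}
\item The density of $\mu$ has bounded variation.
\item $\sum_{Z\in\mathscr P_m}\|\mathscr L^m1_Z\|_{\mathrm{BV}}\le C$ for all $m$.
\item For some $\kappa\ge1$ we have $\mu=\kappa^{-1}\sum_{l<\kappa}f^l_*\mu_0$,
where $\mu_0$ is $f^\kappa$-invariant and $\mathscr P_\kappa$ is weak Bernoulli
for $(f^\kappa,\mu_0)$ at an exponential rate.
\end{itemize}
Take for $\omega$ the two-sided extension of this itinerary process, and take
$R\equiv\kappa$. Let $\pi(\omega,l)=f^ly$, where $y$ has itinerary
$(\omega_i)_{i\ge0}$. Then (T1) and (T2) hold, and (T3) follows from expansion.
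Since the density is bounded, (F) holds and intervals have thin boundaries.
This proves (1).

Condition (L) was used only in Lemma~\ref{lem.recur}, which we now check
directly. On $Z\in\mathscr P_m$, the function $f^my-y$ is monotone, and its
derivative has modulus at least $(1-\Lambda^{-1})|(f^m)'|$. So the set
$\{y\in Z:|f^my-y|<r\}$ has length at most $Cr\sup_Z|(f^m)'|^{-1}$. Summing
over $Z$ with the second result above gives $\mu(Z(r;1,m))\le Cmr$. This proves
the lemma, and hence (2). \qed

\subsection{Proof of Theorem~\ref{thm.circle}}
The map is piecewise expanding, so it is modelled by a tower, and arcs have
thin boundaries. The density of $\mu$ is bounded above and below. By
Theorem~\ref{thm.index}, we must show that \eqref{eq.dioph} is equivalent to
\eqref{eq.star} for $\lambda=\mu$.

Write $D_m=|(f^m)'(\tx)|$, $B=B(\tx,r)$ and
$t=\lfloor1/(r\log(1/r))\rfloor$. By bounded distortion there is $c_0>0$ such
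that, when $rD_m\le c_0$, the map $f^m$ is injective on $B$ and
$|(f^m)'|\asymp D_m$ there. For these $m$ we have $\mathscr L^m1_B\le C/D_m$.
At the last such $m$ this bound is $O(r)$. It remains $O(r)$ afterwards, because
$\sup_i\|\mathscr L^i1\|_\infty<\infty$. Hence
\begin{equation}\label{eq.pair}
 \mu(B\cap f^{-m}B)\le C\mu(B)(D_m^{-1}+r)\qquad(m\ge1).
\end{equation}

Assume \eqref{eq.dioph}. If $B$ meets $f^{-m}B$, then either $rD_m>c_0$ or
$\dist(f^m\tx,\tx)\le CrD_m$. In both cases $D_m\ge c\log\log(1/r)$. Since
$D_{m+1}\ge\Lambda D_m$, summing \eqref{eq.pair} over these $m$ gives
\[
 \mu(B\cap\{\tau_B^+<t\})\le C\mu(B)/\log\log(1/r).
\]
By \eqref{eq.short} and Lemma~\ref{lem.scale},
$\mu(B)T(B)=1+O(1/\log\log(1/r))$. So $\epsilon_k=O(1/\log k)$.

Assume now that \eqref{eq.dioph} fails for every $A$. Given a large $A$, choose
$m$ with $\dist(f^m\tx,\tx)<r_*:=\exp(-e^{AD_m})$. Let
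$2r_*\le r\le\sqrt{r_*}$. Then $rD_m\le c_0$, and $f^m$ maps $B(\tx,cr/D_m)$
into $B$. So $\mu(B\cap\{\tau_B^+\le m\})\ge c\mu(B)/D_m$, and \eqref{eq.kac}
gives
\[
 \mu(\tau_B<t)\le t\mu(B)\Bigl(1-\frac c{D_m}+\frac mt\Bigr).
\]
As $A\to\infty$, both $m/t$ and $t\mu(B)$ are $o(1/D_m)$, uniformly in $m$ and
$r$. So Lemma~\ref{lem.scale} gives $\mu(B)T(B)\ge1+c/(2D_m)$. It follows that
$\epsilon_k>c'/D_m$ for at least $c'\log(1/r_*)=c'e^{AD_m}$ values of $k$,
where $c'$ does not depend on $A$. Thus \eqref{eq.star} fails.

For each $A$, the set where \eqref{eq.dioph} fails is open and contains the
periodic points, which are dense. So the exceptional set is a dense $G_\delta$.
A non-periodic exceptional point satisfies
$\dist(f^m\tx,\tx)<\exp(-e^{\Lambda^m})$ for infinitely many $m$. This
inequality defines at most $|\deg f|^m+1$ arcs of length
$O(\exp(-e^{\Lambda^m}))$. Hence the dimension is zero. \qed

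\subsection{Proofs of Corollary~\ref{cor.examples} and Proposition~\ref{prop.mp}}
For the map \eqref{eq.mp} we use the following standard facts
\cite{LSV,Young99}. The first return map $\hat f$ to $[1/2,1]$ has full
branches, uniform expansion and bounded distortion. The return time has tails
$O(n^{-1/\beta})$. The density satisfies $\rho(x)\le Cx^{-\beta}$, and it is
positive and Lipschitz on $[1/2,1]$. These facts give a tower model and (F).
Removing a neighbourhood of $1/2$ gives (L).

The quadratic maps are Lipschitz, have towers with exponential tails
\cite{Young98}, and have densities in $L^p$ for $p<2$ \cite{Young92}.

The H\'enon maps are Lipschitz on the attractor and have towers with
exponential tails \cite{BY}. Here $\mu$ is proportional to
$\sum_lf^l_*(\mu_0|\{R>l\})$, where $\mu_0$ has uniformly bounded conditional
densities on a family of nearly horizontal curves. If $L$ is a Lipschitz
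constant for $f^{-1}$, then $\mu_0(f^{-l}B(y,r))\le CL^lr$. Therefore
\[
 \mu(B(y,r))\le C\sum_{l\ge0}\min\{L^lr,e^{-cl}\}\le Cr^a
\]
for some $a>0$, which is (F). Theorem~\ref{thm.tower} now gives the corollary
in all three cases.

For the proposition, let $B=[0,r)$ and $Q=[\frac12,\frac{1+r}2)$. Then
$f(Q)=B$, and an orbit can enter $B$ only from $Q$. Hence
\[
 \{\tau_Q<t-1\}\subset\{\tau_B<t\}\subset B\cup\{\tau_Q<t\}.
\]
The union $Q'$ of the branches of $\hat f$ which meet $Q$ has measure $O(r)$.
By bounded distortion, $\mu(Q'\cap\hat f^{-j}Q)\le Cr^2$ for all $j\ge1$. So
$\mu(Q\cap\{\tau_Q^+<t\})\le Ctr^2$.

Take $t=\lfloor1/(r\log(1/r))\rfloor$. We have
$\mu(Q)=\frac12\rho(\frac12)r+O(r^2)$ and $\mu(B)=O(r^{1-\beta})$. So
\eqref{eq.short} gives
\[
 \mu(\tau_B<t)=\tfrac12\rho(\tfrac12)\,rt\,\bigl(1+O(1/\log(1/r))\bigr).
\]
By Lemma~\ref{lem.scale}, the function $\lambda([0,r))=\frac12\rho(\frac12)r$
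has $\epsilon_k=O(1/k)$. Theorem~\ref{thm.index} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AN} J. Aaronson and H. Nakada, \emph{On the mixing coefficients of
piecewise monotonic maps}, Israel J. Math. 148 (2005), 1--10.

\bibitem{AS} M. Abadi and B. Saussol, \emph{Hitting and returning to rare
events for all alpha-mixing processes}, Stochastic Process. Appl. 121 (2011),
314--323.

\bibitem{BN} O. Barndorff-Nielsen, \emph{On the rate of growth of the partial
maxima of a sequence of independent identically distributed random variables},
Math. Scand. 9 (1961), 383--394.

\bibitem{BS} L. Barreira and B. Saussol, \emph{Hausdorff dimension of measures
via Poincar\'e recurrence}, Comm. Math. Phys. 219 (2001), 443--463.

\bibitem{BY} M. Benedicks and L.-S. Young, \emph{Markov extensions and decay of
correlations for certain H\'enon maps}, Ast\'erisque 261 (2000), 13--56.

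\bibitem{Berbee} H. Berbee, \emph{Random walks with stationary increments and
renewal theory}, Mathematical Centre Tracts 112, Amsterdam, 1979.

\bibitem{Collet} P. Collet, \emph{Statistics of closest return for some
non-uniformly hyperbolic systems}, Ergodic Theory Dynam. Systems 21 (2001),
401--420.

\bibitem{DJL} P. Doukhan, A. Jakubowski and G. Lang, \emph{Phantom distribution
functions for some stationary sequences}, Extremes 18 (2015), 697--725.

\bibitem{Galambos} J. Galambos, \emph{The asymptotic theory of extreme order
statistics}, Wiley, 1978.

\bibitem{HSV} M. Hirata, B. Saussol and S. Vaienti, \emph{Statistics of return
times: a general framework and new applications}, Comm. Math. Phys. 206 (1999),
33--55.

\bibitem{HKKP} M. Holland, M. Kirsebom, P. Kunde and T. Persson,
\emph{Dichotomy results for eventually always hitting time statistics and
almost sure growth of extremes}, Trans. Amer. Math. Soc. 377 (2024). Numbering
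as in arXiv:2109.06314.

\bibitem{Kelmer} D. Kelmer, \emph{Shrinking targets for discrete time flows on
hyperbolic manifolds}, Geom. Funct. Anal. 27 (2017), 1257--1287.

\bibitem{KKP} M. Kirsebom, P. Kunde and T. Persson, \emph{Shrinking targets and
eventually always hitting points for interval maps}, Nonlinearity 33 (2020),
892--914.

\bibitem{Klass1} M. Klass, \emph{The minimal growth rate of partial maxima},
Ann. Probab. 12 (1984), 380--389.

\bibitem{Klass2} M. Klass, \emph{The Robbins--Siegmund series criterion for
partial maxima}, Ann. Probab. 13 (1985), 1369--1370.

\bibitem{KKR} D. Kleinbock, I. Konstantoulas and F. K. Richter, \emph{Zero--one
laws for eventually always hitting points in rapidly mixing systems},
arXiv:1904.08584.

\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic
approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999), 671--685.

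\bibitem{Mattila} P. Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

\bibitem{OBrien} G. L. O'Brien, \emph{Extreme values for stationary and Markov
sequences}, Ann. Probab. 15 (1987), 281--291.

\bibitem{Rychlik} M. Rychlik, \emph{Bounded variation and invariant measures},
Studia Math. 76 (1983), 69--80.

\bibitem{Young92} L.-S. Young, \emph{Decay of correlations for certain
quadratic maps}, Comm. Math. Phys. 146 (1992), 123--138.

\bibitem{Young98} L.-S. Young, \emph{Statistical properties of dynamical
systems with some hyperbolicity}, Ann. of Math. 147 (1998), 585--650.

\bibitem{Young99} L.-S. Young, \emph{Recurrence times and rates of mixing},
Israel J. Math. 110 (1999), 153--188.

\end{thebibliography}
\end{document}
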